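\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newproof{pf}{Proof}
\newcommand{\Bel}{\textnormal{Bel}}
\newcommand{\Pro}{\textnormal{Pro}}
\newcommand{\E}{\textnormal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\begin{frontmatter}

\title{Convexity and the False Confidence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The false confidence theorem says that an epistemic probability density consistently assigns high belief to some false propositions. It does not say which ones. We first replace its density hypothesis by a necessary and sufficient condition, and show that the afflicted proposition may be an affine copy of any connected, open, non-convex set. We then identify the afflicted propositions in the normal model. Under the flat prior, a proposition is free from false confidence exactly when it is an open convex set together with a null set. On the probit scale, the severity of false confidence equals the depth of the true parameter in the convex hull of the proposition. No proper prior with positive density does better.

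We also settle Martin's conjecture that non-linearity causes false confidence. For every prior, a proposition and its negation are both free from false confidence only if they are half-spaces. This extends to non-Bayesian methods and to exponential families. At any fixed high level of belief, with the flat prior and the covariance allowed to vary, the conjecture has exactly one family of exceptions: equally spaced parallel stripes.
\end{abstract}

\begin{keyword}
false confidence\sep belief functions\sep convexity\sep Gaussian isoperimetry\sep satellite conjunction analysis
\end{keyword}
\end{frontmatter}

\section{Introduction}

In a satellite conjunction, the analyst has a noisy estimate of the displacement between two objects and must decide whether the true displacement lies in a small disc, in which case they collide. Balch, Martin and Ferson \cite{BMF} showed that the usual epistemic probability can be nearly certain to favor ``no collision'' when a collision is coming. They traced this to a general result, the false confidence theorem. An analyst, however, is handed one particular proposition and needs to know whether that proposition is affected.

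\subsection{An Open Problem}

The theorem of \cite{BMF} concerns additive beliefs with a bounded density. For each true parameter value and all $\alpha,p\in(0,1)$, it produces a false proposition that receives belief at least $1-\alpha$ with probability at least $p$. That proposition is the complement of a tiny neighborhood of the truth. Examples show that many ordinary propositions are afflicted too \cite{CW,Martin19}.

Martin \cite{Martin24} asked for a diagnosis of the existence and severity of false confidence, starting with the normal model. He conjectured that every non-linear hypothesis has at least a mild case. The review \cite{Martin25} lists the problem as open.

\subsection{Partial Answers}

The closest results concern the flat-prior normal posterior. Half-spaces are exactly calibrated; see \cite{Martin23} for an extension to group models. Kaplan and Zhuo \cite{KZ} and Martin \cite{Martin24} showed that a proposition is afflicted if its complement contains the truth, has a supporting hyperplane there, and is smaller than the supporting half-space. Kline \cite{Kline} had treated orthants. These arguments compare the proposition with a half-space. When the complement lies in no half-space, \cite{KZ} shows by example that the error rate can be above, below or equal to its nominal value. Efron and Tibshirani \cite{ET} describe the effect of a smooth, slightly curved boundary asymptotically. Cunen, Hjort and Schweder \cite{CHS} give a confidence distribution that avoids false confidence in the collision problem.

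\subsection{Definitions}
\label{sec:defs}

The data $X$ have law $\Pro_\theta$, with $\theta\in\Omega\subseteq\R^d$. An \emph{additive method} assigns to each $x$, measurably, a probability measure $\Bel_x$ on $\Omega$, which we also regard as a measure on $\R^d$. A \emph{proposition} is a Borel set $A$. Put
\[
F_A(\theta,\alpha)=\Pro_\theta\bigl(\Bel_X(A)\ge 1-\alpha\bigr),\qquad 0<\alpha<1 .
\]
As in \cite{Martin24}, $A$ is \emph{afflicted} at level $\alpha$ if $F_A(\theta,\alpha)>\alpha$ for some $\theta\notin A$. It is \emph{valid} if it is afflicted at no level; this is the Martin--Liu criterion \cite{ML}. Small $\alpha$ corresponds to high belief.

A \emph{question} is a pair $\{A,A^c\}$ of non-empty complementary propositions in $\Omega$. It is valid if both members are. It is \emph{linear} if, for some $u\ne0$ and $c$,
\begin{equation}\label{eq:linear}
\{\vartheta\in\Omega: u\cdot\vartheta>c\}\subseteq A\subseteq\{\vartheta\in\Omega: u\cdot\vartheta\ge c\}.
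\end{equation}

The \emph{normal model} is $X\sim N(\theta,\Sigma)$ with $\Omega=\R^d$ and $\Sigma$ known and positive definite. The \emph{flat posterior} is $\Bel_x=N(x,\Sigma)$. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density. ``Null'' refers to Lebesgue measure.

In the normal model the probability of a fixed event is continuous in $\theta$. So if $A$ is not afflicted at level $\alpha$, then $F_A(\theta,\alpha)\le\alpha$ on the closure of $A^c$. Applying this to both members of a question gives:
\begin{equation}\label{eq:unif}
\text{if $\{A,A^c\}$ is valid and $\theta\in\partial A$, then $\Bel_X(A)$ is uniform on $(0,1)$ under $\Pro_\theta$.}
\end{equation}

\subsection{Our Contribution}

In Section~\ref{sec:shape}, we strengthen the false confidence theorem in arbitrary models. We remove the density hypothesis and prescribe the shape of the afflicted proposition. In the normal model we then obtain an all-or-nothing law: a connected open proposition is valid for every covariance if it is convex, and is afflicted arbitrarily severely for some covariance if it is not.

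In Section~\ref{sec:severity}, we fix the covariance. We characterize the valid propositions and compute the severity of false confidence for all the others. The sufficient condition of \cite{KZ,Martin24} turns out to be necessary for false confidence to persist at arbitrarily high levels of belief.

In Section~\ref{sec:nonlinear}, we take up Martin's conjecture. Since convex propositions are valid under the flat posterior, the conjecture must be read as a statement about questions. We prove it for every prior and for a wide class of other methods. We then determine exactly how much of it survives when only high beliefs count.

\section{False Confidence for a Prescribed Shape}
\label{sec:shape}

Severe false confidence comes from a simple geometric feature. Sections~\ref{sec:insight} and~\ref{sec:pinch} describe that feature, Section~\ref{sec:shapethms} proves two theorems about it, and Section~\ref{sec:shapeimp} returns to conjunction analysis.

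\subsection{Motivating Insight}
\label{sec:insight}

A line tangent to the collision disc lies in ``no collision'' except at one point. Suppose that this point is the truth and that belief is spread along the line. Then almost all belief goes to the false proposition, however large the disc may be. Kaplan and Zhuo \cite{KZ} noticed an instance of this effect for perfectly correlated estimates.

\subsection{Definition of a Pinch}
\label{sec:pinch}

We call $A\subseteq\R^d$ \emph{pinched} at a point $w_0\notin\inte A$ if there are a unit vector $v$ and $L>0$ such that $w_0+tv\in\inte A$ for $0<|t|\le L$. For $0<\eta<K$, let
\[
D_{\eta,K}=\{y\in[-K,K]^d:\ |y_1|\ge\eta\}.
\]
Part (a) below is a variant of Tietze's local criterion for convexity \cite{Tietze}.

\begin{lem}\label{lem:pinch}
(a) If $\inte A$ has a non-convex connected component, then $A$ is pinched.

(b) If $A$ is pinched at $w_0$, then for all $0<\eta<K$ and $\varepsilon>0$ there are a point $w\notin A$ and an invertible matrix $M$ with $|w-w_0|<\varepsilon$, $\|M\|<\varepsilon$ and $w+MD_{\eta,K}\subseteq A$.
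\end{lem}

\begin{pf}
(a) Let $U=\inte A$. Its components are polygonally connected. If $[a,b]\cup[b,c]\subseteq U$ always implied $[a,c]\subseteq U$, they would all be convex. So this implication fails for some $a,b,c$, which cannot be collinear. Move $a$ and $c$ slightly away from $b$ along their lines. The closed triangle $\Delta=abc$ now has two sides in $U$ and a relative interior point outside $U$.

Choose affine coordinates in its plane with $a=(-1,0)$, $c=(1,0)$, $b=(0,1)$, and let that point have height $h>0$. Let $w_0$ maximize $G(y)=y_2+hy_1^2/2$ over the compact set $\Delta\setminus U$. Since $G(w_0)\ge h$, the point $w_0$ has height at least $h/2$. It is therefore in the relative interior of $\Delta$. On the tangent line at $w_0$ to the parabola $\{G=G(w_0)\}$, we have $G>G(w_0)$ except at $w_0$. The other points of that line near $w_0$ thus lie in $U$.

(b) Take orthonormal coordinates with $w_0=0$ and $v=e_1$. Choose $s<\varepsilon$ with $Ks\le L$. The compact set $\{ste_1:\eta\le|t|\le K\}$ lies in $\inte A$. So for small $\tau>0$, the matrix $M=\operatorname{diag}(s,\tau,\dots,\tau)$ maps $D_{\eta,K}$ into $\inte A$. By compactness, $w+MD_{\eta,K}\subseteq A$ for all $w$ near $0$. Since $0\notin\inte A$, some such $w$ lie outside $A$. \qed
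\end{pf}

\subsection{Theorems}
\label{sec:shapethms}

\begin{thm}\label{thm:shape}
For any model, any additive method and any $\theta\in\Omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Bel_X(\{\theta\})=0$ with $\Pro_\theta$-probability one.
\item[(ii)] For all $\alpha,p\in(0,1)$, some $A\not\ni\theta$ has $F_A(\theta,\alpha)\ge p$.
\item[(iii)] For every pinched $A$ and all $\alpha,p\in(0,1)$, there is an invertible affine map $T$ with $\theta\notin T(A)$ and $F_{T(A)}(\theta,\alpha)\ge p$.
\end{enumerate}
If the model is dominated by a $\sigma$-finite measure, these statements hold for all but countably many $\theta$.
\end{thm}

\begin{pf}
Assume (i). The probability measure $Q=\E_\theta\Bel_X$ has no atom at $\theta$. By Fubini's theorem, a uniformly random hyperplane through $\theta$ almost surely has $Q$-measure zero. Take coordinates centered at $\theta$ in which one such hyperplane is $\{y_1=0\}$. For small $\eta$ and large $K$ we have $Q(D_{\eta,K}^c)<\alpha(1-p)$. Let $T$ be the inverse of the map $y\mapsto w+My$ from Lemma~\ref{lem:pinch}. Then $\theta\notin T(A)$ and $T(A)\supseteq D_{\eta,K}$. Markov's inequality gives (iii).

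Since the complement of a point is pinched, (iii) implies (ii). If (i) fails, then $q=\Pro_\theta(\Bel_X(\{\theta\})>\alpha)$ is positive for some $\alpha$. Every $A\not\ni\theta$ then has $F_A(\theta,\alpha)\le1-q$, so (ii) fails.

Finally, a dominating measure may be taken to be a probability measure $\mu$. The measure $\int\Bel_x\,\mu(dx)$ has countably many atoms, and (i) holds at every other point. \qed
\end{pf}

Statement (ii) is the conclusion of \cite{BMF}, and any density gives (i). We next keep the proposition itself fixed and let the covariance vary, as it does from one conjunction to another.

Consider the normal model, with a method specified for each $\Sigma$. Call the method \emph{linearly calibrated} if it meets two conditions. First, every half-space is valid for every $\Sigma$. Second, there is a function $\rho$, with $\rho(t)\to0$ as $t\to\infty$, such that
\[
\E_\theta\Bel_X\bigl(\{\vartheta:u\cdot(\vartheta-\theta)>t\,(u^\top\Sigma u)^{1/2}\}\bigr)\le\rho(t)\quad\text{for all $\theta$, $\Sigma$, $u\ne0$ and $t>0$.}
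\]
The flat posterior qualifies, with $\rho(t)=\Phi(-t/\sqrt2)$.

\begin{thm}\label{thm:all}
Consider a linearly calibrated additive method in the normal model.

(a) Every convex proposition is valid for every $\Sigma$.

(b) If $A$ is pinched, then for all $\alpha,p\in(0,1)$ and $\varepsilon>0$ there are $\Sigma$ with $\|\Sigma\|<\varepsilon$ and $\theta\notin A$ such that $F_A(\theta,\alpha)\ge p$.

Part (b) also holds for the posterior from any fixed prior with a bounded, continuous, positive density.
\end{thm}

\begin{pf}
(a) If $A$ is convex and $\theta\notin A$, then $A$ lies in a closed half-space $H$ with $\theta\in\partial H$. So $\Bel_X(A)\le\Bel_X(H)$, and the latter is uniform by \eqref{eq:unif}.

(b) Choose $\eta<K$ with $2d\rho(K)+\eta<\alpha(1-p)$. Take $w$ and $M$ from Lemma~\ref{lem:pinch}, with $\|M\|^2<\varepsilon$, and put $\theta=w$ and $\Sigma=MM^\top$. In the coordinates $y=M^{-1}(\vartheta-w)$, the truth is $0$ and the covariance is the identity. The set $A^c$ is covered by the $2d$ half-spaces $\{\pm y_j>K\}$ and the slab $\{|y_1|<\eta\}$. Each of these half-spaces has expected belief at most $\rho(K)$.

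By \eqref{eq:unif}, the half-spaces $\{y_1<\eta\}$ and $\{y_1\le-\eta\}$ have expected belief $1/2$ under the parameter values $\eta e_1$ and $-\eta e_1$, respectively. Moving the parameter to $0$ changes each expectation by at most the total variation distance, which is below $\eta/2$. So the slab has expected belief at most $\eta$. Hence $\E_\theta\Bel_X(A^c)<\alpha(1-p)$, and Markov's inequality applies.

Now let the prior density be at most $C$ everywhere and at least $c>0$ on a ball centered at $w_0$. As $w\to w_0$ and $\Sigma\to0$, the measure $N(X,\Sigma)$ gives that ball mass at least $1/2$ with probability tending to one. On this event the posterior probability of $A^c$ is at most $(2C/c)\,N(X,\Sigma)(A^c)$. Apply the result for the flat posterior with $\alpha c/(2C)$ and $(1+p)/2$ in place of $\alpha$ and $p$. \qed
\end{pf}

\subsection{Broader Implications}
\label{sec:shapeimp}

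For connected open propositions and linearly calibrated methods there is no middle ground: convexity gives validity, and non-convexity gives the full severity of the false confidence theorem. ``No collision'' is connected, open and non-convex. So severe false confidence does not require uncertainty that is large compared with the satellites. It also occurs, for near-glancing collisions, when the uncertainty ellipse is arbitrarily small but sufficiently elongated.

\section{The Severity of False Confidence}
\label{sec:severity}

We now fix $\Sigma$ in the normal model and allow arbitrary propositions. Section~\ref{sec:gap} defines a statistical quantity and a geometric one. Section~\ref{sec:sevthm} relates them, and Section~\ref{sec:sevimp} reads off the diagnosis.

\subsection{Definition of the Gap and the Depth}
\label{sec:gap}

Assume that neither $A$ nor $A^c$ is null. The \emph{gap} is
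\[
g_{A,\theta}(\alpha)=\Phi^{-1}\bigl(F_A(\theta,\alpha)\bigr)-\Phi^{-1}(\alpha)\in[-\infty,\infty].
\]
For $\theta\notin A$, a positive gap means false confidence. The \emph{depth} of $\theta$ is
\[
\delta_A(\theta)=\inf_{u^\top\Sigma u=1}\ \operatorname*{ess\,sup}_{\vartheta\in A}\ u\cdot(\vartheta-\theta)\in(-\infty,\infty].
\]
Let $K_A$ be the smallest closed convex set containing almost all of $A$. Then $\delta_A(\theta)$ is the signed Mahalanobis distance from $\theta$ to $\partial K_A$, and it is positive exactly on $\inte K_A$.

Call a prior $\pi$ \emph{tempered} if it has a positive density and $\int e^{-\varepsilon|\vartheta|}\pi(d\vartheta)<\infty$ for all $\varepsilon>0$. This covers all positive densities that are integrable or of polynomial growth.

\subsection{Theorem}
\label{sec:sevthm}

We use the Gaussian isoperimetric inequality \cite{Borell,ST}: if $\gamma=N(\theta,I)$ and $B^r$ is the closed $r$-neighborhood of a closed set $B$, then $\Phi^{-1}(\gamma(B^r))\ge\Phi^{-1}(\gamma(B))+r$. The Lipschitz bound in the proof is also known; see \cite{BL}.

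\begin{thm}\label{thm:gap}
Suppose that neither $A$ nor $A^c$ is null, and let $\theta\in\R^d$.

(a) Under the flat posterior, $g_{A,\theta}$ is continuous and non-decreasing, and
\[
\lim_{\alpha\to0}g_{A,\theta}(\alpha)=-\delta_{A^c}(\theta),\qquad \lim_{\alpha\to1}g_{A,\theta}(\alpha)=\delta_A(\theta).
\]
Unless $A$ is a half-space up to a null set, $g_{A,\theta}(\alpha')>g_{A,\theta}(\alpha)$ whenever $\alpha'>\alpha$ and $g_{A,\theta}(\alpha)$ is finite.

(b) Under any tempered prior, $\liminf_{\alpha\to1}g_{A,\theta}(\alpha)\ge\delta_A(\theta)$.
\end{thm}

\begin{pf}
By an affine change of variables, take $\Sigma=I$ and $\theta=0$.

\emph{Proof of (b).} Fix $r<\delta_A(0)$ and $\varepsilon>0$. For each unit vector $u$, some compact subset of $A$ of positive measure lies in $\{u\cdot\vartheta>r\}$. The same subset works for all unit vectors near $u$. By compactness of the sphere, there are a compact set $B$ and $c>0$ with
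\begin{equation}\label{eq:caps}
\pi\bigl(A\cap B\cap\{u\cdot\vartheta>r\}\bigr)\ge c\quad\text{for all unit vectors }u.
\end{equation}
Taking $u$ in the direction of $x$ gives
\[
\int_Ae^{-|x-\vartheta|^2/2}\pi(d\vartheta)\ge c_1e^{-|x|^2/2+r|x|}.
\]
Also $e^{-|x-\vartheta|^2/2}\le e^{\varepsilon^2/2+\varepsilon|x|-\varepsilon|\vartheta|}$, so the integral over $\R^d$ is at most $c_2e^{\varepsilon|x|}$. Therefore
\[
\Bel_x(A)\ge c_3\exp\{-(|x|-r+\varepsilon)^2/2\}.
\]
Write $\alpha=\Phi(t)$, so that $1-\alpha\le e^{-t^2/2}$ for $t\ge0$. For large $t$, the inequality $\Bel_x(A)<1-\alpha$ forces $|x|>t+r-2\varepsilon$. The tail $\Pro_0(|X|>R)$ is $O(R^de^{-R^2/2})$, so it is at most $\Phi(-R+\varepsilon)$ for large $R$. Thus $F_A(0,\alpha)\ge\Phi(t+r-3\varepsilon)$ for large $t$. This proves (b).

\emph{Limits in (a).} If almost all of $A$ lies in $\{u\cdot\vartheta\le h\}$, with $|u|=1$, then $\Bel_x(A)\le\Phi(h-u\cdot x)$. Hence $F_A(0,\alpha)\le\Phi(\Phi^{-1}(\alpha)+h)$. This is the half-space comparison of \cite{KZ,Martin24}, and it gives $g_{A,0}\le\delta_A(0)$. Together with (b), it gives the limit at $1$.

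The function $x\mapsto\Bel_x(A)$ is real analytic. It is not constant, since completeness of the normal family would then make $1_A$ constant almost everywhere. So its level sets are null. It follows that the gap is continuous and that
\begin{equation}\label{eq:dual}
g_{A,\theta}(\alpha)=-g_{A^c,\theta}(1-\alpha).
\end{equation}
This gives the limit at $0$.

\emph{Monotonicity.} Put $f(x)=\Phi^{-1}(\Bel_x(A))$, and let $Z\sim N(0,I)$. For a unit vector $u$,
\[
u\cdot\nabla_x\Bel_x(A)=\E\bigl[(u\cdot Z)1_A(x+Z)\bigr].
\]
Among events of probability $\Phi(f(x))$, the integral of $u\cdot Z$ is maximized only by $\{u\cdot Z>-f(x)\}$, up to null sets. The maximum is $\varphi(f(x))$. So $|\nabla f|\le1$, with strict inequality everywhere unless $A$ is a half-space up to a null set.

Let $\alpha<\alpha'$, $z=\Phi^{-1}(1-\alpha)$ and $z'=\Phi^{-1}(1-\alpha')$. The set $\{f\ge z'\}$ contains the $(z-z')$-neighborhood of $\{f\ge z\}$. Isoperimetry gives
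\[
\Phi^{-1}(F_A(0,\alpha'))\ge\Phi^{-1}(F_A(0,\alpha))+z-z',
\]
which says that $g_{A,0}(\alpha')\ge g_{A,0}(\alpha)$.

For strictness, suppose that $|\nabla f|<1$ and that both gaps are finite; the case $g_{A,0}(\alpha')=\infty$ is trivial. Then the open set $\{f>z'\}$ is neither empty nor all of $\R^d$, so it has a boundary point $y$. We have $f(y)=z'$, so the nearest point of $\{f\ge z\}$ is at distance greater than $z-z'$ from $y$. Hence $\{f\ge z'\}$ contains a non-empty open set outside the neighborhood, and the inequality is strict. \qed
\end{pf}

\subsection{Broader Implications}
\label{sec:sevimp}

\begin{cor}\label{cor:main}
Fix $\Sigma$ in the normal model.

(a) Under the flat posterior, $A$ is valid if and only if it is the union of an open convex set and a null set. Under any tempered prior, this condition is necessary.

(b) If neither $A$ nor $A^c$ is null, then every tempered prior has
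\[
\sup_{\theta\notin A}\ \sup_{\alpha}\ g_{A,\theta}(\alpha)\ \ge\ \sup_{\theta\notin A}\delta_A(\theta),
\]
and the flat prior attains equality.

(c) Suppose in addition that $A$ is not a half-space up to a null set, and let $\theta\notin A$. Under the flat posterior, exactly one of the following holds:
\begin{itemize}
\item $\delta_A(\theta)\le0$, and $F_A(\theta,\alpha)\le\alpha$ for all $\alpha$;
\item $\delta_{A^c}(\theta)\le0$, and $F_A(\theta,\alpha)>\alpha$ for all $\alpha$;
\item both depths are positive, and there is $\alpha^*\in(0,1)$ such that $F_A(\theta,\alpha)>\alpha$ exactly when $\alpha>\alpha^*$.
\end{itemize}
\end{cor}

\begin{pf}
Parts (b) and (c) are immediate from Theorem~\ref{thm:gap}. Part (a) is trivial if $A$ or $A^c$ is null. Otherwise, $\delta_A\le0$ on $A^c$ if and only if $\inte K_A\subseteq A$. Since $A\setminus\inte K_A$ is null, this is equivalent to the stated form of $A$. \qed
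\end{pf}

Up to null sets, the second case in (c) is the sufficient condition of \cite{KZ,Martin24}. It is now seen to be necessary for false confidence at $\theta$ along any sequence $\alpha\to0$. Monotonicity also has a practical use. If a proposition is not afflicted at one level of belief, it is not afflicted at any higher one, so a single check suffices.

In the isotropic conjunction problem, let the combined radius be $R$, the standard deviation $S$, and the true miss distance $D\le R$. For $A=$ ``no collision'', the two depths are $\delta_A=\infty$ and $\delta_{A^c}=(R-D)/S$. So the failed-detection curves of \cite[Figure~3]{BMF} cross the diagonal exactly once if $D<R$, and lie above it if $D=R$.

The results transfer to regular models. Under the hypotheses of the Bernstein--von Mises theorem \cite[Theorem~10.1]{vdV} at $\theta_0$, the posterior of $\sqrt n(\vartheta-\theta_0)$ approaches $N(\Delta_n,\Sigma)$ in total variation. Here $\Sigma$ is the inverse Fisher information and $\Delta_n$ is the standardized score. By contiguity and Le Cam's third lemma, this persists under $\theta_0+h/\sqrt n$, with $\Delta_n$ converging in law to $N(h,\Sigma)$. The limiting belief has a continuous distribution. So the rate for $\theta_0+A/\sqrt n$ converges to the rate $F_A(h,\alpha)$ of Theorem~\ref{thm:gap}(a).

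\section{Non-Linear Questions}
\label{sec:nonlinear}

An analyst who reports a belief in $A$ also reports one in $A^c$, and would like both to be valid. Section~\ref{sec:exp} shows that this forces linearity for a wide class of methods. Section~\ref{sec:priors} classifies the valid pairs of a prior and a question in the normal model. Section~\ref{sec:high} restricts attention to high beliefs.

\subsection{General Additive Methods}
\label{sec:exp}

Let the model be an exponential family with densities $p_\theta(x)=\exp\{\theta\cdot T(x)-\psi(\theta)\}$ with respect to a measure $\mu$, and let $\Omega$ be open and convex. The normal model has this form after a linear change of parameter.

Call a method \emph{non-dogmatic} on $A$ if, for each $R$, the belief $\Bel_x(A)$ is bounded away from $0$ and $1$ on $\{|T(x)|\le R\}$. That is, beliefs approaching certainty require extreme data. In the normal model this holds whenever $\Bel_x(A)$ is continuous in $x$ and never equals $0$ or $1$.

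\begin{thm}\label{thm:exp}
Consider an exponential family as above.

(a) If an additive method is non-dogmatic on $A$ and the question $\{A,A^c\}$ is valid, then the question is linear.

(b) Under any proper prior with a positive density on $\Omega$, every valid proposition is the union of an open convex set and a null set.
\end{thm}

\begin{pf}
(a) Suppose that some $\theta_0\in A$ lies in $\inte\conv A^c$. Then it is interior to the convex hull of finitely many points $\theta_1,\dots,\theta_k\in A^c$. So there is $\delta>0$ with $\max_i(\theta_i-\theta_0)\cdot t\ge\delta|t|$ for all $t$. Consequently, for some constant $C$,
\[
p_{\theta_0}(x)\le Ce^{-\delta|T(x)|}\sum_{i=1}^kp_{\theta_i}(x).
\]
Let $E_\alpha=\{\Bel_X(A)\ge1-\alpha\}$. Validity of $A$ gives $\Pro_{\theta_i}(E_\alpha)\le\alpha$ for $i\ge1$. Validity of $A^c$ gives $\Pro_{\theta_0}(\Bel_X(A^c)\ge\alpha)\le1-\alpha$, and hence $\Pro_{\theta_0}(E_\alpha)\ge\alpha$. Choose $R$ with $Cke^{-\delta R}\le1/2$. Then
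\begin{equation}\label{eq:dogma}
\Pro_{\theta_0}\bigl(E_\alpha\cap\{|T(X)|\le R\}\bigr)\ge\alpha/2\quad\text{for every }\alpha .
\end{equation}
For a non-dogmatic method this event is empty when $\alpha$ is small, a contradiction.

Thus $C_2=\inte\conv A^c$ is contained in $A^c$. By symmetry, $C_1=\inte\conv A$ is contained in $A$. If $C_1$ were empty, $A$ would lie in a hyperplane, giving $C_2=\Omega$ and $A=\emptyset$. So $C_1$ is non-empty, and likewise $C_2$. A hyperplane separates these disjoint convex sets. Since $A\subseteq\overline{C_1}$ and $A^c\subseteq\overline{C_2}$, we obtain \eqref{eq:linear}.

(b) We may assume that $A$ is not null, and it suffices to show that $\inte K_A\subseteq A$. Suppose that $\theta_0\in\inte K_A\setminus A$. As in \eqref{eq:caps}, there are a compact $B\subseteq\Omega$ and $c>0$ such that $A\cap B\cap\{u\cdot(\vartheta-\theta_0)>0\}$ has prior mass at least $c$ for every unit vector $u$. Put $m_A=\int_Ap_\vartheta\,\pi(d\vartheta)$. Taking $u$ in the direction of $T(x)$, and using that $\psi$ is bounded on $B$, gives $m_A\ge c'p_{\theta_0}$ with $c'>0$. Hence
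\[
\E_{\theta_0}\bigl[1/\Bel_X(A)\bigr]=\int\frac{p_{\theta_0}}{m_A}\,m_\Omega\,d\mu\le1/c'.
\]
But validity gives $\Pro_{\theta_0}(\Bel_X(A)<\beta)\ge\beta$ for all $\beta\in(0,1)$, which makes this expectation infinite. \qed
\end{pf}

The hypothesis in (a) cannot be dropped. The confidence distribution of \cite{CHS} gives collision the belief $\Pro_{\theta'}(|X|\ge|x|)$, where $\theta'$ is any point on the edge of the disc, and it is valid for both collision and non-collision. It is certain of collision at $x=0$, however noisy the data. Inequality \eqref{eq:dogma}, whose derivation uses only validity, shows that such behavior is unavoidable. Any additive method that is valid for a non-linear question must produce beliefs arbitrarily close to certainty from a bounded range of data.

\subsection{Arbitrary Priors}
\label{sec:priors}

Here a prior is any non-zero $\sigma$-finite Borel measure whose posterior is proper for every $x$. The next result is in the spirit of Lindley's comparison of fiducial and Bayesian distributions \cite{Lindley}, but it assumes calibration for only one question. The completeness step is the usual Neyman-structure argument \cite[Chapter~4]{LR}.

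\begin{thm}\label{thm:prior}
In the normal model, a question is valid under the posterior from a prior $\pi$ if and only if it has the form \eqref{eq:linear} and $\pi$ is invariant under all translations in the direction $\Sigma u$. In particular, no question is valid under a proper prior.
\end{thm}

\begin{pf}
Take $\Sigma=I$ and suppose that the question is valid. Both members have positive prior mass, since otherwise one of them would always receive belief one. Thus $\Bel_x(A)$ is a ratio of positive, everywhere finite Laplace transforms. It is continuous and lies in $(0,1)$, so Theorem~\ref{thm:exp} gives \eqref{eq:linear}. Choose coordinates with $u=e_1$ and $c=0$, and write $x=(y,x')$ and $\vartheta=(\vartheta_1,\vartheta')$. For fixed $x'$, put
\[
a(y)=\int_Ae^{y\vartheta_1+x'\cdot\vartheta'-|\vartheta|^2/2}\pi(d\vartheta),
\]
and let $b(y)$ be the same integral over $A^c$. Then $\Bel_x(A)=a/(a+b)$, which is non-decreasing in $y$.

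By \eqref{eq:unif}, $\Bel_X(A)$ is uniform whenever $\theta_1=0$. The statistic $X'$ is complete for this subfamily, so $\Bel_X(A)$ is also uniform conditionally on almost every value of $X'$. The only non-decreasing map taking $N(0,1)$ to the uniform law is $\Phi$. By continuity, $\Bel_x(A)=\Phi(y)$ for all $x$.

The functions $a$, $b$ and $q(y)=e^{-y^2/2}(a(y)+b(y))$ are entire. We have shown, for real and hence for complex $y$, that
\[
a(y)=q(y)J(y),\qquad b(y)=q(y)J(-y),\qquad\text{where}\quad J(y)=e^{y^2/2}\Phi(y)=\int_0^\infty e^{yt}\varphi(t)\,dt .
\]
On $\{\operatorname{Re}y\le0\}$ the function $a$ is bounded, and two integrations by parts give $J(y)=-\varphi(0)/y+O(|y|^{-2})$. So $q(y)=O(|y|)$ as $|y|\to\infty$ there. Using $b$ gives the same bound on $\{\operatorname{Re}y\ge0\}$. By Liouville's theorem $q$ is affine. Being positive on $\R$, it is constant.

The Laplace transform of $e^{-|\vartheta|^2/2}\pi(d\vartheta)$ is therefore $e^{y^2/2}$ times a function of $x'$. By uniqueness of Laplace transforms, $\pi$ is the product of Lebesgue measure in $\vartheta_1$ and a measure in $\vartheta'$. Conversely, such a prior gives $\Bel_x(A)=\Phi(y)$, and the question is valid. \qed
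\end{pf}

\subsection{High Levels of Belief}
\label{sec:high}

Theorem~\ref{thm:prior} proves Martin's conjecture, but the affliction it finds may occur only at low beliefs. An analyst might care only about beliefs above, say, $95\%$. The next theorem answers that version of the problem for the flat posterior. Call a question \emph{striped} if, for some $u\ne0$ and $c$,
\[
\{\sin(u\cdot\vartheta+c)>0\}\subseteq A\subseteq\{\sin(u\cdot\vartheta+c)\ge0\}.
\]

\begin{thm}\label{thm:stripes}
Fix $\alpha\in(0,1/2]$ and $\varepsilon>0$. For the flat posterior and a question $\{A,A^c\}$, the following are equivalent.
\begin{enumerate}
\item[(i)] Neither member is afflicted at level $\alpha$ for any $\Sigma$ with $\|\Sigma\|<\varepsilon$.
\item[(ii)] Neither member is afflicted at any level in $(0,1/2]$ for any $\Sigma$.
\item[(iii)] The question is linear or striped.
\end{enumerate}
\end{thm}

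The proof reduces the problem to lines, where the following reflection property applies.

\begin{lem}\label{lem:reflect}
Let $B\subseteq\R$ be Borel, let $Z\sim N(0,1)$, and put $q_s(y)=N(sy,s^2)(B)$. Suppose that $\Pro(q_s(Z)>1-\alpha)\le\alpha$ for all small $s>0$. If $B$ contains almost all of $(0,a)$, where $0<a\le\infty$, then $B\cap(-a,0)$ is null.
\end{lem}

\begin{pf}
Otherwise $B\cap(-b,0)$ has measure $m>0$ for some $b<a$. Choose $b<c<c'<a'<a$. Then
\[
q_s(y)\ge\Phi(y)-\Phi(y-a'/s)+ms^{-1}\varphi(|y|+b/s).
\]
Put $z=\Phi^{-1}(1-\alpha)$ and $\eta=e^{-c^2/(2s^2)}$, and let $s$ be small. On $[z-\eta,z+1]$ we have $\Phi(y)\ge1-\alpha-\eta$ and $\Phi(y-a'/s)\le\eta$, while the last term is at least $3\eta$. On $[z+1,c'/s]$ we have $q_s(y)\ge\Phi(z+1)-\Phi((c'-a')/s)$. So $q_s>1-\alpha$ on both intervals, and
\[
\Pro(q_s(Z)>1-\alpha)\ge\alpha+\Phi(z)-\Phi(z-\eta)-\Phi(-c'/s).
\]
Since $\Phi(-c'/s)=o(\eta)$, the right side exceeds $\alpha$ for small $s$, a contradiction. \qed
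\end{pf}

\begin{pf}[of Theorem~\ref{thm:stripes}]
Clearly (ii) implies (i). Linear questions satisfy (ii) by direct calculation. For a striped question, put $s^2=u^\top\Sigma u$ and $h(t)=\E\operatorname{sgn}\sin(t+sZ)$. Then
\[
\Bel_x(A)=\tfrac12+\tfrac12h(u\cdot x+c).
\]
By the reflection principle, $h(t)$ is $\operatorname{sgn}\sin t$ times the probability that Brownian motion started at $t$ avoids $\pi\mathbb Z$ until time $s^2$. So $h(t)$ has the sign of $\sin t$. For $\theta\notin A$ this gives
\[
F_A(\theta,\tfrac12)=\Pro_\theta\bigl(\sin(u\cdot X+c)\ge0\bigr)=\tfrac12+\tfrac12h(u\cdot\theta+c)\le\tfrac12 .
\]
Monotonicity in Theorem~\ref{thm:gap} covers all smaller levels. The same argument applies to $A^c$, so (iii) implies (ii).

Now assume (i). Let $U=\inte A$, $V=\inte A^c$ and $\Gamma=\partial A$, which is non-empty. By continuity,
\begin{equation}\label{eq:both}
F_A(\theta,\alpha)\le\alpha\quad\text{and}\quad F_{A^c}(\theta,\alpha)\le\alpha\qquad\text{for all }\theta\in\Gamma\text{ and }\|\Sigma\|<\varepsilon .
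\end{equation}
By Lemma~\ref{lem:pinch} and Theorem~\ref{thm:all}, every component of $U$ and of $V$ is convex.

\emph{Step 1: $\Gamma$ is null.} If $\theta$ is a Lebesgue density point of $A$ and $\Sigma=\sigma^2I$, then $\E_\theta\Bel_X(A)=N(\theta,2\sigma^2I)(A)\to1$ as $\sigma\to0$. By \eqref{eq:both}, $\theta\notin\Gamma$. The same holds for $A^c$, and Lebesgue's density theorem gives the claim.

Call a line \emph{good} if it meets $\Gamma$ in a set of length zero. Almost every line with a given direction is good, and so is almost every line through a given point.

\emph{Step 2: a good line meets $\Gamma$ in the empty set, one point, or a doubly infinite arithmetic progression, and the intervals between alternate between $U$ and $V$.} Let $\theta+\R v$ be good, with $\theta\in\Gamma$ and $|v|=1$. Take $\Sigma=s^2vv^\top+\tau^2I$ with $s$ small. We may write $X=\theta+sZv+\tau W$, and a posterior draw as $X+sZ'v+\tau W'$, with $Z,Z',W,W'$ independent and standard normal.

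As $\tau\to0$, the draw converges to $\theta+s(Z+Z')v$, which almost surely lies in the open set $U\cup V$. So the indicator that the draw is in $A$ converges almost surely. Conditioning on $(Z,W)$, we find that $\Bel_X(A)\to q_s(Z)$ in $L^1$, where $q_s$ is formed from $B=\{t:\theta+tv\in U\}$. By \eqref{eq:both} and the portmanteau theorem, $B$ satisfies the hypothesis of Lemma~\ref{lem:reflect}. The same is true with $V$ in place of $U$, or $-v$ in place of $v$.

In particular, no point of $\Gamma$ on the line has a neighborhood in the line that is almost entirely in $U$, or almost entirely in $V$. Let $I$ be a component of the line minus $\Gamma$, with a finite endpoint, and say $I\subseteq U$. By the lemma, the reflection of $I$ in that endpoint is almost entirely in $V$. It therefore contains no point of $\Gamma$, and lies in $V$. Reflecting back shows that it is a whole component. Repeating this proves the claim.

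\emph{Step 3: near each of its points, $\Gamma$ is a hyperplane.} Let $w\in\Gamma$ and take a good line through $w$. By Step 2, there are a direction $v$, a number $r>0$, and components $U_0$ of $U$ and $V_0$ of $V$ with $w+(0,4r]v\subseteq U_0$ and $w-(0,4r]v\subseteq V_0$. For $w'$ near $w$, we still have $w'+[r,4r]v\subseteq U_0$ and $w'-[r,4r]v\subseteq V_0$.

If $w'+\R v$ is good, its points in $\Gamma$ are at least $3r$ apart. So exactly one lies in $w'+(-r,r)v$, and the rest of that segment lies in $U_0\cup V_0$. Thus $U_0\cup V_0$ covers almost all of an open neighborhood $N$ of $w$.

The disjoint open convex sets $U_0$ and $V_0$ lie on opposite sides of a hyperplane $P$. Each is dense in its side of $N$. An open convex set is the interior of its closure, so each contains its side of $N$. Hence $\Gamma\cap N=P\cap N$.

\emph{Step 4.} By Step 3, the points of $P$ near which $\Gamma$ coincides with $P$ form an open and closed subset of $P$. So $\Gamma$ is a union of whole hyperplanes. By Step 3 again, no two of them meet, so they are parallel. A line perpendicular to them is good, because $\Gamma$ is null. Step 2, applied to that line, gives (iii). \qed
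\end{pf}

Stripes also show that connectedness cannot be dropped from the all-or-nothing law of Section~\ref{sec:shapeimp}. They are non-convex, yet they never attract severe false confidence under the flat posterior.

\section{Conclusions}

In any model, an additive method that puts no atom on the truth is severely afflicted on an affine copy of every connected, open, non-convex set. In the normal model, convexity decides whether a proposition is valid under the flat posterior. Depth in the convex hull gives the exact worst-case gap, and no tempered prior lowers it. Linearity decides whether a proposition and its negation can both be valid, and a change of prior cannot rescue a non-linear question. Attending only to high beliefs, across all covariances, rescues only the stripes. In particular, no prior makes both answers to the collision question valid.

\section{Future Work}

Two problems are left open. First, Theorem~\ref{thm:stripes} uses covariances of every shape, and there are more exceptions if only $\Sigma=\sigma^2I$ is allowed. For example, $A=\{\vartheta_1\vartheta_2>0\}$ has
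\[
\Bel_x(A)=\tfrac12+\tfrac12\bigl(2\Phi(x_1/\sigma)-1\bigr)\bigl(2\Phi(x_2/\sigma)-1\bigr),
\]
and the argument given for stripes shows that neither $A$ nor $A^c$ is afflicted at any level $\alpha\le1/2$. We have not classified such questions.

Second, outside exponential families, our only finite-sample result is Theorem~\ref{thm:shape}. It remains to find what replaces the convex hull in a general model.

\end{document}
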